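\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Om}{\Omega}
\newcommand{\Le}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Finite type domains and quasi-isometries]
{Finite type domains, tame metrics, and boundary extension of quasi-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z. Balogh and M. Bonk deduced from Gromov hyperbolicity that quasi-isometries between strongly pseudoconvex domains extend to the boundary. Pseudoconvex domains of finite type need not be Gromov hyperbolic. We show that, nevertheless, every quasi-isometry between two such domains induces a homeomorphism of their boundaries. This holds in all dimensions, for the Kobayashi, Bergman and K\"ahler--Einstein distances. For the last one the boundary map is bi-H\"older, and H\"older extension characterizes finite type. Along the way we prove that the Bergman and K\"ahler--Einstein distances of a Lipschitz pseudoconvex domain grow at most logarithmically.
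\end{abstract}

\maketitle

\section{Introduction}

A quasi-isometry of the unit ball induces a homeomorphism of the sphere, a fact which underlies Mostow rigidity. Balogh and Bonk \cite{BB} carried this over to strongly pseudoconvex domains by proving that their Kobayashi distance is Gromov hyperbolic. Hyperbolicity was later established for smooth bounded pseudoconvex domains of finite type which are convex (Zimmer \cite{Z1}), lie in $\C^2$ (Fiacchi \cite{F}), or have Levi corank at most one (Zhang \cite{Zh}). The regularity of the boundary maps was studied in \cite{LWZ,LPW}. This route is closed in general: Edigarian \cite{E1} has found a pseudoconvex domain of finite type in $\C^3$ which is not Gromov hyperbolic.

One may still ask whether quasi-isometries between arbitrary pseudoconvex domains of finite type extend to the boundary. Bharali and Zimmer \cite{BZ} showed that visibility can replace hyperbolicity in the target, but they keep a hyperbolic source. The closest result is due to Sarkar \cite{Sa}. He obtains bi-H\"older extension under two extra assumptions: the domains are holomorphic homogeneous regular (HHR), that is, their squeezing functions are bounded below, and the quasi-isometry has no additive constant, that is, it is bi-Lipschitz.

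In this paper we answer the question affirmatively, with no extra assumption on the domains or on the map. The starting point is the proof of quantitative visibility by Nikolov and \"Okten \cite{NO}, which goes back to \cite{GH,LWZ}. They cut a curve into pieces on which the boundary distance is essentially constant. On each piece they set a lower bound for the metric against a logarithmic upper bound for the distance, and then they sum. We apply this scheme to curves which need not be geodesics, and to their images under a map which need not be continuous. The estimates that it requires define what we call tame metrics (see Definition \ref{tame}).

We first prove Theorem \ref{examples}, which says that the Kobayashi, Bergman and K\"ahler--Einstein metrics of a finite type domain are tame. Two estimates carry most of the work. Proposition \ref{koblower} shows that the Kobayashi distance grows at least like $(\log\log(1/\delta))^{3/2}$, where $\delta$ is the boundary distance; it is essential that the exponent exceeds $1$. Theorem \ref{upper} shows that the other two distances grow at most like $\log(1/\delta)$ on any bounded Lipschitz pseudoconvex domain.

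Our main result is Theorem \ref{main}. For any of the three distances, a quasi-isometric embedding between finite type domains extends continuously to the boundary, and a quasi-isometry induces a homeomorphism of the boundaries. In particular, the topological type of the boundary is a quasi-isometry invariant. For the K\"ahler--Einstein distance the boundary map is bi-H\"older. For the other two we obtain explicit moduli of continuity, which in general fall short of H\"older (see Corollary \ref{holder} for cases where they do not).

Finally, Theorem \ref{converse} shows that, among smooth bounded pseudoconvex domains, H\"older extension of K\"ahler--Einstein quasi-isometries is equivalent to finite type.

\section{Preliminaries}

\subsection{Notation} $\:$

(i) For a bounded domain $\Om\subset\C^n$, $n\ge2$, and $z\in\Om$ we put
$$\delta(z):=\operatorname{dist}(z,\partial\Om),\qquad L(z):=\max\{3,\log(1/\delta(z))\}.$$
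We fix a base point $o\in\Om$. Objects attached to a second domain $\Om'$ carry a prime.

(ii) $\D$ is the unit disc, $B(z,r)$ is a Euclidean ball, and $\Le u(z;v):=\sum u_{j\bar k}(z)v_j\bar v_k$ is the Levi form of $u$. The Euclidean length of a curve $\gamma$ is $l_e(\gamma)$, and $D_\gamma:=\max\delta\circ\gamma$.

(iii) We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the variables in question, and $A\sim B$ if also $B\lesssim A$. The constants $c,C>0$ may change from line to line.

(iv) Smooth means $\mathcal C^\infty$. A \emph{finite type domain} is a smooth bounded pseudoconvex domain all of whose boundary points have finite D'Angelo type.

\subsection{Invariant metrics}
By a metric on $\Om$ we mean an upper semicontinuous function $m\ge0$ on $\Om\times\C^n$ with $m(z;\zeta v)=|\zeta|m(z;v)$. It defines the length $l_m$ of piecewise $\mathcal C^1$ curves, and the infimum of the lengths defines a distance $d=d_m$. The Kobayashi distance arises in this way from the Kobayashi--Royden metric
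$$\kappa(z;v)=\inf\{|\alpha|:\varphi\in\mathcal O(\D,\Om),\ \varphi(0)=z,\ \alpha\varphi'(0)=v\},$$
which satisfies $\kappa(z;v)\le\|v\|/\delta(z)$; see \cite{JP}.

The other two metrics have the form $m^2=\Le\Phi$. For the Bergman metric, $\Phi=\log K_\Om$, where $K_\Om$ is the Bergman kernel on the diagonal. By \cite{CY2,MY}, a bounded pseudoconvex domain carries a unique complete K\"ahler metric $g$ with $\operatorname{Ric}g=-(n+1)g$. Its potential $\Phi:=\frac1{n+1}\log\det(g_{j\bar k})$ satisfies $g_{j\bar k}=\Phi_{j\bar k}$.

\begin{lemma}\label{basic}
Let $\Om$ be bounded and pseudoconvex, and let $m$ be its Bergman or K\"ahler--Einstein metric. Then
$$-C\le\Phi(z)\le CL(z),\qquad m(z;v)\lesssim\delta(z)^{-n-1}\|v\|.$$
In the K\"ahler--Einstein case, moreover, $m(z;v)\gtrsim\|v\|$ and $\Phi(z)\to+\infty$ as $\delta(z)\to0$.
\end{lemma}

\begin{proof}
In the Bergman case use $K_\Om\ge1/\operatorname{vol}\Om$, the extremal descriptions of $K_\Om$ and $m$, and Cauchy's estimates on $B(z,\delta(z))$. In the other case, Yau's Schwarz lemma \cite{Y} for the inclusion of $\Om$ in a large ball gives $g\ge cI$. Its version for volume forms \cite{MY}, for the inclusion $B(z,\delta(z))\subset\Om$, gives $\det g\lesssim\delta^{-2n}$. Hence $g\lesssim\delta^{-2n}I$. The last assertion follows from the estimate $\det g\gtrsim(\delta L)^{-2}$ of \cite{MY}.
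\end{proof}

We shall use the localization of the Bergman kernel.

\begin{lemma}\cite{DFH,O}\label{local}
If $\Om$ is bounded and pseudoconvex, $p\in\partial\Om$ and $r>0$, then $K_{\Om\cap B(p,r)}\lesssim K_\Om$ on $\Om\cap B(p,r/2)$.
\end{lemma}

The next lemma collects known facts. Parts (i) and (iii) do not need finite type.

\begin{lemma}\label{known}
Let $\Om$ be a finite type domain.

\emph{(i)} \cite{DF} There are a smooth defining function $\rho$ and $\eta\in(0,1)$ such that $-(-\rho)^\eta$ is plurisubharmonic on $\Om$.

\emph{(ii)} \cite{Cho,Mc} There is $\eps>0$ such that the Kobayashi--Royden and Bergman metrics satisfy $m(z;v)\gtrsim\delta(z)^{-\eps}\|v\|$.

\emph{(iii)} \cite{Bl,Z2} The Bergman distance satisfies $1+d(o,z)\gtrsim L(z)/\log L(z)$, and the K\"ahler--Einstein distance satisfies $1+d(o,z)\gtrsim L(z)$.
\end{lemma}

The following consequence of Catlin's work is also known (compare \cite{St}); we recall the argument.

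\begin{lemma}\label{weight}
On a finite type domain there is a bounded smooth function $q$ with $\Le q(z;v)\ge\delta(z)^{-\eps}\|v\|^2$ for some $\eps>0$.
\end{lemma}

\begin{proof}
By \cite[Theorem 9.2]{Ca}, each boundary point has a neighbourhood $V$ with the following property, for some $\eps>0$. For all small $t$ there is a smooth plurisubharmonic $\lambda_t:\Om\cap V\to[-1,1]$ with $\Le\lambda_t\gtrsim t^{-2\eps}\|v\|^2$ where $\delta<t$. After shrinking $V$, the sum $\sum_{j\ge j_0}2^{-j\eps}\lambda_{2^{-j}}$ is bounded and continuous, and its Levi form is $\gtrsim\delta^{-\eps}\|v\|^2$ in the sense of currents. Richberg's theorem \cite{R} provides a bounded smooth function $q_V$ with the same lower bound. For $\chi\in\mathcal C_0^\infty(V)$, completing the square gives
$$\Le(\chi^2e^{q_V})\ge\chi^2e^{q_V}\Le q_V-C\|v\|^2.$$
Take finitely many such cut-offs with $\sum\chi_i^2\ge1$ near $\partial\Om$, and let $q$ be a large multiple of $\sum\chi_i^2e^{q_{V_i}}+C\|z\|^2$.
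\end{proof}

\subsection{Quasi-isometries}

\begin{defn}
A map $F:(\Om,d)\to(\Om',d')$ is a \emph{$(\lambda,\mu)$-quasi-isometric embedding}, where $\lambda\ge1$ and $\mu\ge0$, if
$$\lambda^{-1}d(x,y)-\mu\le d'(F(x),F(y))\le\lambda d(x,y)+\mu,\qquad x,y\in\Om.$$
It is a \emph{quasi-isometry} if, in addition, $d'(\cdot,F(\Om))$ is bounded on $\Om'$.
\end{defn}

No continuity is required. A quasi-isometry $F$ has a quasi-inverse, that is, a quasi-isometry $G:\Om'\to\Om$ such that $G\circ F$ and $F\circ G$ are at bounded distance from the identity maps.

\section{Tame metrics}

Here we single out the estimates needed for boundary extension and verify them for the three invariant metrics.

\subsection{Definition and properties}
A \emph{gauge} is an increasing function $h:[3,\infty)\to(0,\infty)$ such that $h(2t)\lesssim h(t)$ and $h(t)/\log t\to\infty$ as $t\to\infty$. For $a>0$ set
$$\omega_{h,a}(r):=\exp\bigl(-a\,h(\log(1/r))\bigr),\qquad 0<r\le e^{-3}.$$
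Thus $\omega_{h,a}(r)=r^a$ for $h(t)=t$.

\begin{defn}\label{tame}
A metric $m$ on a smooth bounded domain is \emph{tame with gauge $h$} if:

(a) $\delta(z)^{-\eps}\|v\|\lesssim m(z;v)\lesssim\delta(z)^{-N}\|v\|$ for some $\eps>0$ and $N\ge1$;

(b) $d(o,z)\lesssim L(z)$;

(c) $1+d(o,z)\gtrsim h(L(z))$;

(d) whenever $\|x-y\|\le\delta(x)/10$, some curve $\gamma$ in $B(x,\delta(x)/2)$ joins $x$ to $y$ and has $l_m(\gamma)\lesssim L(x)$.
\end{defn}

The lower bound in (a), together with (b), is the Goldilocks condition of \cite{BZ} with a power rate. By (b) and (c), we have $h(t)\lesssim t$, and $d(o,z)\to\infty$ if and only if $\delta(z)\to0$.

\begin{lemma}\label{small}
If $m$ is tame, there is $a>0$ such that
\begin{equation}\label{floyd}
\|v\|\lesssim e^{-a\,d(o,z)}m(z;v).
\end{equation}
Consequently, for each $R>0$ there is $C_R$ such that $\|x-y\|\le C_Re^{-a\,d(o,x)}$ whenever $d(x,y)\le R$.
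\end{lemma}

\begin{proof}
Condition (b) gives $\delta(z)\lesssim e^{-c\,d(o,z)}$, so \eqref{floyd} follows from (a). Integrate it along a curve from $x$ to $y$ of length at most $R+1$, on which $d(o,\cdot)\ge d(o,x)-R-1$.
\end{proof}

The right-hand side of \eqref{floyd} is a conformal rescaling of the kind introduced by Floyd \cite{Fl}. As in Karlsson's lemma \cite{K}, it yields quantitative visibility.

\begin{prop}\label{visible}
Let $m$ be tame with gauge $h$, and let $\gamma$ satisfy $l_m(\gamma|_{[s,t]})\le\lambda d(\gamma(s),\gamma(t))+\mu$ for all $s<t$. If $D_\gamma\le e^{-3}$, then $l_e(\gamma)\le C\omega_{h,b}(D_\gamma)$, where $b,C>0$ depend only on $m,\lambda,\mu$.
\end{prop}

\begin{proof}
Let $\gamma(t_0)$ be a point of $\gamma$ nearest to $o$, and $R:=d(o,\gamma(t_0))$. The length $s$ of the arc between $\gamma(t_0)$ and $\gamma(t)$ is at most $2\lambda d(o,\gamma(t))+\mu$. Hence $d(o,\gamma(t))\ge R/2+(s-\mu)/(4\lambda)$. Integrating \eqref{floyd} gives $l_e(\gamma)\lesssim e^{-aR/2}$, and (c) completes the proof.
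\end{proof}

\subsection{Examples}
The rest of this section is devoted to the following result.

\begin{thm}\label{examples}
On a finite type domain, the Kobayashi--Royden, Bergman and K\"ahler--Einstein metrics are tame, with the respective gauges
$$h(t)=(\log t)^{3/2},\qquad h(t)=t/\log t,\qquad h(t)=t.$$
\end{thm}

In particular, Proposition \ref{visible} gives a counterpart of the quantitative visibility theorem of \cite{NO} for Bergman and K\"ahler--Einstein geodesics.

\subsection{A lower bound for the Kobayashi distance}
Finite type domains are Kobayashi complete by a theorem of Edigarian \cite{E2}. We need a rate, and it must be strictly faster than $\log L$.

\begin{prop}\label{koblower}
Let $\Om$ be a finite type domain and $\rho$ be as in Lemma \ref{known}. For $z$ close to $\partial\Om$,
\begin{equation}\label{normal}
\kappa(z;v)\gtrsim\frac{\sqrt{\log L(z)}}{\delta(z)L(z)}\,|\partial\rho(z)v|.
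\end{equation}
Hence the Kobayashi distance satisfies $1+d(o,z)\gtrsim(\log L(z))^{3/2}$ on $\Om$.
\end{prop}

\begin{proof}
Let $\varphi\in\mathcal O(\D,\Om)$ with $\varphi(0)=z$. Write $\delta=\delta(z)$ and $L=L(z)=\log(1/\delta)$, which we assume large. All constants are independent of $\varphi$ and $z$. We have to show that
\begin{equation}\label{goal}
|\partial\rho(z)\varphi'(0)|\lesssim\delta L/\sqrt{\log L}.
\end{equation}

\emph{Step I. The disc is small.} The function $(-\rho\circ\varphi)^\eta$ is positive and superharmonic, so its means over circles centred at $0$ are $\lesssim\delta^\eta$. By Lemma \ref{known}(ii) and the contraction property of $\kappa$, we have $\|\varphi'\|^{\eta/\eps}\lesssim(-\rho\circ\varphi)^\eta$ on $\{|\zeta|=3/4\}$. The left-hand side is subharmonic, whence $\|\varphi'\|\lesssim\delta^\eps$ for $|\zeta|\le2/3$. Thus $f(\zeta):=\varphi(\zeta/2)$ satisfies $\|f-z\|_{\mathcal C^2(\overline\D)}\lesssim\delta^\eps$. Put $u:=-\rho\circ f$.

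Fix an integer $M\ge\max\{2,1/\eps\}$, and let $T(\xi,\bar\xi)$ be the Taylor polynomial of degree $M$ of $\xi\mapsto-\rho(z+\xi)$. The function
$$U(\zeta_1,\zeta_2):=T\Bigl(f(\zeta_1)-z,\ \overline{f(\bar\zeta_2)-z}\Bigr)=\sum_{i,j\ge0}U_{ij}\zeta_1^i\zeta_2^j$$
is holomorphic near $\overline\D^2$ and $|U|\lesssim1$ on $\overline\D^2$. By Taylor's formula,
\begin{equation}\label{taylor}
\|u(\zeta)-U(\zeta,\bar\zeta)\|_{\mathcal C^2(\overline\D)}\lesssim\delta^{\eps(M+1)}\le\delta.
\end{equation}

\emph{Step II. Estimates at scale $1/L$.} For $t\in\overline\D$ put
$$A(t):=\frac1{2\pi}\int_0^{2\pi}|U(te^{i\theta},te^{-i\theta})|^\eta\,d\theta.$$
As a mean of logarithmically subharmonic functions, $A$ is logarithmically subharmonic. Moreover $A\lesssim1$, and $A\lesssim\delta^\eta$ on $[-1,1]$ by \eqref{taylor} and the superharmonicity of $u^\eta$. In the upper and lower half-discs, the harmonic measure of the semicircle at a point $t$ with $|t|\le1/2$ is $\lesssim|\operatorname{Im}t|$. The two-constants theorem gives $A(t)\lesssim\delta^\eta e^{CL|\operatorname{Im}t|}$ there. So
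\begin{equation}\label{Abound}
A(t)\lesssim\delta^\eta,\qquad|t|\le2/L.
\end{equation}

The coefficient of $t^k$ in $U(te^{i\theta},te^{-i\theta})$ equals $e^{-ik\theta}P_k(e^{2i\theta})$, where $P_k(x):=\sum_{j=0}^kU_{j,k-j}x^j$. Cauchy's inequality on $\{|t|=1/L\}$, followed by the Poisson inequality on $\{|t|\le2/L\}$, yields
$$|P_k(e^{2i\theta})|^\eta\le\frac{3L^{k\eta}}{2\pi}\int_0^{2\pi}\bigl|U\bigl(\tfrac2Le^{i(s+\theta)},\tfrac2Le^{i(s-\theta)}\bigr)\bigr|^\eta ds.$$
Average in $\theta$ and use \eqref{Abound} and Jensen's inequality. We find that the geometric mean of $|P_k|$ on the unit circle is $\lesssim L^k\delta$, uniformly in $k$. By Mahler's inequality, the sum of the moduli of the coefficients of $P_k$ is at most $2^k$ times this mean. Hence $\sum_{i+j=k}|U_{ij}|\lesssim(2L)^k\delta$, and together with \eqref{taylor} this gives
$$|\nabla u|\lesssim L\delta,\qquad|\nabla^2u|\lesssim L^2\delta\qquad\text{for }|\zeta|\le1/(4L).$$
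Since $u(0)\sim\delta$, there is $c_0>0$ such that $u\sim\delta$ for $|\zeta|\le c_0/L$. Therefore $w:=u^\eta$ satisfies
\begin{equation}\label{density}
|\Delta w|\lesssim L^2\delta^\eta,\qquad|\zeta|\le c_0/L.
\end{equation}

\emph{Step III. The logarithmic gain.} Let $d\sigma:=-\frac1{2\pi}\Delta w\,dx\,dy\ge0$. The Riesz formula reads
$$w(\zeta)=H(\zeta)+\int_\D\log\Bigl|\frac{1-\bar\xi\zeta}{\zeta-\xi}\Bigr|\,d\sigma(\xi),$$
with $H$ positive and harmonic. It follows that
$$\int_\D\log\frac1{|\xi|}\,d\sigma\le w(0),\qquad|\nabla w(0)|\le2w(0)+\int_\D\frac{1-|\xi|^2}{|\xi|}\,d\sigma.$$
Let $s:=1/(L\sqrt{\log L})$, so that $s\le\min\{c_0/L,1/e\}$. For $s\le|\xi|<1$ we have
$$\frac{1-|\xi|^2}{|\xi|}\lesssim\frac{\log(1/|\xi|)}{s\log(1/s)}.$$
For $|\xi|<s$ we use \eqref{density}. As $w(0)\sim\delta^\eta$, we get
$$|\nabla w(0)|\lesssim\delta^\eta\Bigl(1+\frac1{s\log(1/s)}+sL^2\Bigr)\lesssim\frac{\delta^\eta L}{\sqrt{\log L}}.$$
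Since $|\nabla w(0)|\sim\delta^{\eta-1}|\partial\rho(z)\varphi'(0)|$, this proves \eqref{goal}, and so \eqref{normal}.

Finally, $\ell:=-\log(-\rho)$ differs from $L$ by a bounded function. For a large constant $\ell_0$, estimate \eqref{normal} shows that the variation of $(\log\max\{\ell,\ell_0\})^{3/2}$ along any curve $\gamma$ is $\lesssim l_\kappa(\gamma)$. The last assertion follows.
\end{proof}

\subsection{Estimates for the Bergman and K\"ahler--Einstein metrics}
Unlike $\kappa$, these metrics are not contracted by arbitrary holomorphic discs, so the usual proof of condition (b) is unavailable. We bound lengths by means of the potential instead.

\begin{thm}\label{upper}
On a bounded pseudoconvex domain with Lipschitz boundary, the Bergman and K\"ahler--Einstein distances satisfy $d(o,z)\lesssim L(z)$.
\end{thm}

We use the classical length--area method in the following form. Let $f$ be a holomorphic curve in $\Om$ and $\psi(\tau,\theta):=\Phi(f(e^{-\tau+i\theta}))$. Then $\psi$ is subharmonic, and the curve $\gamma_\theta(\tau):=f(e^{-\tau+i\theta})$ has $m$-speed $\frac12\sqrt{\Delta\psi}$. By Fubini's theorem and the Cauchy--Schwarz inequality, for any rectangle $I\times\Theta$ in the domain of $\psi$ there is $\theta\in\Theta$ with
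\begin{equation}\label{lengtharea}
l_m(\gamma_\theta|_I)^2\le\frac{|I|}{4|\Theta|}\iint_{I\times\Theta}\Delta\psi.
\end{equation}
Also, if $\psi$ is smooth and subharmonic on a planar open set $Q$ and $Q'\Subset Q$, then
\begin{equation}\label{mass}
\iint_{Q'}\Delta\psi\le C(Q',Q)\osc_Q\psi.
\end{equation}
Indeed, $\iint\chi\Delta\psi=\iint(\psi-\inf_Q\psi)\Delta\chi$ for a cut-off function $\chi$.

The oscillation of $\Phi$ on a single piece of an inward ray might be as large as $L$. The next lemma will show that the oscillations on all the pieces add up to only $O(L)$.

Let $\Om$ be as in Theorem \ref{upper} and $p\in\partial\Om$. Since $\Om$ is a Lipschitz epigraph near $p$, there are a unit vector $\nu$, a radius $r>0$ and an angle $\alpha\in(0,\pi/4)$ such that
\begin{equation}\label{cone}
\bigl(\overline\Om\cap\overline{B(p,r)}\bigr)+\zeta\nu\subset\Om\qquad\text{for all }\zeta\in S:=\{0<|\zeta|\le r,\ |\arg\zeta|\le\alpha\}.
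\end{equation}

\begin{lemma}\label{monotone}
There is $C_0>0$ such that $\Phi(z+\zeta\nu)\le\Phi(z)+C_0$ for all $z\in\Om\cap B(p,r/2)$ and $\zeta\in S$.
\end{lemma}

\begin{proof}
Put $W:=\Om\cap B(p,r)$. In the Bergman case, \eqref{cone} and Lemma \ref{local} give
$$K_\Om(z+\zeta\nu)\le K_{W+\zeta\nu}(z+\zeta\nu)=K_W(z)\lesssim K_\Om(z).$$

In the K\"ahler--Einstein case let $\chi(z):=-2\log(1-\|z-p\|^2/r^2)\ge0$. By Lemma \ref{basic},
$$\Le\chi\le2r^{-2}e^\chi\|v\|^2\le C_1e^\chi\Le\Phi.$$
The function $\Phi(\cdot+\zeta\nu)$ is bounded on $W$ by \eqref{cone}. So, again by Lemma \ref{basic}, $\Phi(\cdot+\zeta\nu)-\Phi-\chi$ tends to $-\infty$ at $\partial W$, and attains its maximum at some $x\in W$. There the matrices satisfy $g(x+\zeta\nu)\le(1+C_1e^{\chi(x)})g(x)$. Taking determinants,
$$(n+1)\bigl(\Phi(x+\zeta\nu)-\Phi(x)\bigr)\le n\bigl(\chi(x)+\log(1+C_1)\bigr).$$
Thus the maximum is at most $\log(1+C_1)$. It remains to note that $\chi\le1$ on $B(p,r/2)$.
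\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By compactness, it suffices to treat $z\in\Om\cap B(p,r/4)$ with $\delta(z)\le e^{-3}$. Write $L=L(z)$ and
$$\psi(\tau,\theta):=\Phi(z+e^{-\tau+i\theta}\nu),\qquad\tau\ge\tau_0:=\log(4/r),\quad|\theta|\le\alpha/2.$$
Lemmas \ref{basic} and \ref{monotone} give $|\psi|\lesssim L$. Fix an integer $b\ge1$, depending only on $\alpha$, such that $e^{-\tau+i\theta}-e^{-\tau'+i\theta'}\in S$ for any two points of this half-strip with $\tau'\ge\tau+b$. For such points, Lemma \ref{monotone} yields
\begin{equation}\label{almost}
\psi(\tau,\theta)\le\psi(\tau',\theta')+C_0.
\end{equation}

Fix a positive integer $j_0\ge\tau_0+b+1$ and put $\psi_j:=\psi(j,0)$. For $j\ge j_0$, inequality \eqref{almost} shows that
$$\psi_{j-b-1}-C_0\le\psi\le\psi_{j+b+2}+C_0\qquad\text{on }[j-1,j+2]\times[-\alpha/2,\alpha/2].$$
With $\Theta:=[-\alpha/4,\alpha/4]$, we deduce from \eqref{mass} that
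$$\iint_{[j,j+1]\times\Theta}\Delta\psi\lesssim\psi_{j+b+2}-\psi_{j-b-1}+2C_0.$$
Sum over $j_0\le j<J:=j_0+\lceil(n+1)L\rceil$. The differences telescope, so
$$\iint_{[j_0,J]\times\Theta}\Delta\psi\lesssim\sup|\psi|+J\lesssim L.$$
By \eqref{lengtharea}, for some $\theta\in\Theta$ the segment $\{z+se^{i\theta}\nu:e^{-J}\le s\le e^{-j_0}\}$ has length $\lesssim L$. Since $e^{-J}\le\delta(z)^{n+1}\le\delta(z)/2$, the segment corresponding to $0\le s\le e^{-J}$ has length $\lesssim1$ by Lemma \ref{basic}. Lastly, by \eqref{cone}, the endpoint $z+e^{-j_0+i\theta}\nu$ lies in a compact subset of $\Om$ independent of $z$.
\end{proof}

Condition (d) will come from a simpler application of the same method.

\begin{lemma}\label{radii}
Let $\Om$ be bounded and pseudoconvex, and let $m$ be its Bergman or K\"ahler--Einstein metric. Suppose $f\in\mathcal O(\D,\Om)$ and $\delta\circ f\ge t$, where $0<t\le e^{-3}$. Then every interval of length $\pi/6$ contains a $\theta$ for which the curve $s\mapsto f(se^{i\theta})$, $0\le s\le1/2$, has length at most $C\log(1/t)$. Here $C$ depends only on $\Om$.
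\end{lemma}

\begin{proof}
By Lemma \ref{basic} and \eqref{mass}, the integral of $\Delta(\Phi\circ f)$ over $\{|\zeta|<1/2\}$ is $\lesssim\log(1/t)$. This integral is unchanged in the coordinates $(\tau,\theta)$. Applying \eqref{lengtharea} with $I=[\log2,(n+1)\log(1/t)]$, we find $\theta$ for which the part $t^{n+1}\le s\le1/2$ has length $\lesssim\log(1/t)$. The remaining part has length $\lesssim1$ by Lemma \ref{basic}, because $\|f'\|\lesssim1$ on it.
\end{proof}

It remains to bound the K\"ahler--Einstein metric from below. We insert the weight $q$ into the standard proof of Yau's Schwarz lemma.

\begin{lemma}\label{kelower}
On a finite type domain, the K\"ahler--Einstein metric satisfies $m(z;v)\gtrsim\delta(z)^{-\eps/2}\|v\|$, with $\eps$ from Lemma \ref{weight}.
\end{lemma}

\begin{proof}
Let $\Delta_g:=\sum g^{j\bar k}\partial_j\partial_{\bar k}$ and $E:=\sum g^{j\bar j}$. The Chern--Lu inequality (see \cite{Y}), for the inclusion of $(\Om,g)$ in flat $\C^n$, reads $\Delta_g\log E\ge-(n+1)$. Moreover $\Delta_gq\ge\delta^{-\eps}E$, and $-\log(-\rho)$ is plurisubharmonic by Lemma \ref{known}(i). Hence $G:=Ee^q(-\rho)^{-\eps}\sim E\delta^{-\eps}$ satisfies
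$$\Delta_gG\ge G\,\Delta_g\log G\ge cG^2-(n+1)G.$$
On a complete manifold with Ricci curvature bounded below, a nonnegative solution of such an inequality is bounded \cite{CY1,Y}. So $E\lesssim\delta^\eps$, and $g\ge E^{-1}I$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
For $\kappa$, conditions (a), (b) and (d) follow from Lemma \ref{known}(ii) and from $\kappa\le\|v\|/\delta$, integrated along inner normals and along segments. Condition (c) is Proposition \ref{koblower}.

For the other two metrics, (a) follows from Lemmas \ref{basic}, \ref{known}(ii) and \ref{kelower}, (b) is Theorem \ref{upper}, and (c) is Lemma \ref{known}(iii). To check (d), let $0<\|x-y\|\le\delta(x)/10$. The discs $\zeta\mapsto x+2\zeta(y-x)$ and $\zeta\mapsto y-2\zeta(y-x)$ lie in $B(x,\delta(x)/2)$. Apply Lemma \ref{radii} to them, with $t=\min\{e^{-3},\delta(x)/2\}$ and the intervals $[\pi/6,\pi/3]$ and $[-\pi/3,-\pi/6]$ respectively. We obtain two segments of Euclidean length $\|x-y\|$ and $m$-length $\lesssim L(x)$, issuing from $x$ and $y$. They lie in one complex line, on the same side of $[x,y]$, and make angles between $\pi/6$ and $\pi/3$ with $[x,y]$. By the law of sines they meet, so their union contains the required curve.
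\end{proof}

\section{A Balogh--Bonk type theorem}

We begin with the two results that we generalize.

\begin{thm}\cite[Section 6]{BB}
A quasi-isometry for the Kobayashi distances of two bounded strongly pseudoconvex domains induces a bi-H\"older homeomorphism of their boundaries.
\end{thm}

\begin{thm}\cite[Theorem 1.3]{Sa}\label{sarkar}
Let $\Om,\Om'\subset\C^n$ be finite type domains which are HHR. A surjective $(\lambda,0)$-quasi-isometry for their Kobayashi, Bergman or K\"ahler--Einstein distances extends to a bi-H\"older homeomorphism $\overline\Om\to\overline{\Om'}$.
\end{thm}

The proof in \cite{Sa} combines logarithmic lower growth of the distance in the source, which is where the HHR property enters, with the Goldilocks conditions in the target. It then integrates a derivative bound in the manner of Hardy and Littlewood. We divide the roles of source and target in the same way. Summing over pieces, as in \cite{NO}, we need no derivatives, and a much slower growth in the source suffices.

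\begin{thm}\label{main}
Let $\Om\subset\C^n$ and $\Om'\subset\C^{n'}$ be finite type domains. Endow each with its Kobayashi--Royden, Bergman or K\"ahler--Einstein metric, not necessarily of the same kind. Let $h$ be a gauge with which the metric of $\Om$ is tame, for instance the one in Theorem \ref{examples}. Then for every $(\lambda,\mu)$-quasi-isometric embedding $F:\Om\to\Om'$ there are $a,C>0$ such that the following hold.

\emph{(i)} If $x,y\in\Om$ and $\max\{\|x-y\|,\delta(x),\delta(y)\}\le r\le e^{-3}$, then
\begin{equation}\label{modulus}
\|F(x)-F(y)\|\le C\omega_{h,a}(r).
\end{equation}
Hence $\widehat F(p):=\lim_{z\to p}F(z)$ exists for all $p\in\partial\Om$, and $\widehat F:\partial\Om\to\partial\Om'$ has modulus of continuity $C\omega_{h,a}$.

\emph{(ii)} If $F$ is a quasi-isometry, then $\widehat F$ is a homeomorphism. Its inverse is the boundary map of any quasi-inverse of $F$.

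\emph{(iii)} If $\mu=0$, then $F$ extends to a map $\overline\Om\to\overline{\Om'}$ with modulus of continuity $C\omega_{h,a}$. This map is a homeomorphism if $F$ is onto.
\end{thm}

\begin{cor}
Two finite type domains which are quasi-isometric, for any of these distances, have the same dimension and homeomorphic boundaries.
\end{cor}

The proof starts with the estimate for a single piece.

\begin{lemma}\label{piece}
In the setting of Theorem \ref{main}, there is $b>0$ such that
$$\|F(x)-F(y)\|\lesssim L(x)e^{-b\,h(L(x))}\qquad\text{whenever }\|x-y\|\le\delta(x)/10.$$
\end{lemma}

\begin{proof}
Cut the curve given by (d) at points $x=z_0,z_1,\dots,z_k=y$, so that $k\lesssim L(x)$ and $d(z_i,z_{i+1})\le1$. Then $d'(F(z_i),F(z_{i+1}))\le\lambda+\mu$. Since $z_i\in B(x,\delta(x)/2)$, we have $L(z_i)\ge L(x)-1\ge L(x)/2$. By (c) and the doubling property of $h$,
$$d'(o',F(z_i))\ge\lambda^{-1}d(o,z_i)-\mu-d'(o',F(o))\ge c\,h(L(x))-C.$$
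Apply Lemma \ref{small} in $\Om'$, with $R=\lambda+\mu$, to each of the $k$ pairs and add the results.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) As $\Om'$ is bounded, we may assume that $r$ is small. Near $\partial\Om$, let $\pi$ be the nearest point projection onto $\partial\Om$, let $\nu$ be the inner unit normal, and write $z^t:=\pi(z)+t\nu(\pi(z))$. Then $\delta(z^t)=t$ for small $t>0$, and the maps $z\mapsto z^t$ are uniformly Lipschitz.

Call a pair $(z,z')$ a step of level $j\in\mathbb N$ if $\|z-z'\|\le\delta(z)/10$ and $j\le L(z)<j+1$. Join $x$ to $x^r$ through the points $x^{t_i}$, where $t_0=\delta(x)$ and $t_{i+1}=\min\{11t_i/10,r\}$. This uses at most $11$ steps of each level. Join $y$ to $y^r$ in the same way. The curve $\{z^r:z\in[x,y]\}$ lies in $\{\delta=r\}$ and has Euclidean length $\lesssim r$, so a bounded number of further steps leads from $x^r$ to $y^r$. All the levels are at least $j_0:=\lfloor\log(1/r)\rfloor$. Lemma \ref{piece} now gives
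$$\|F(x)-F(y)\|\lesssim\sum_{j\ge j_0}je^{-b\,h(j)}\le e^{-b\,h(j_0)/2}\sum_{j\ge3}je^{-b\,h(j)/2}.$$
The last series converges, however small $b$ may be, because $h(j)/\log j\to\infty$. Since $h(j_0)\gtrsim h(\log(1/r))$, we obtain \eqref{modulus}.

By Cauchy's criterion $\widehat F(p)$ exists, and \eqref{modulus} passes to the limit. As $z\to p$ we have $d(o,z)\to\infty$, hence $d'(o',F(z))\to\infty$, hence $\delta'(F(z))\to0$. Thus $\widehat F(p)\in\partial\Om'$.

(ii) Let $G$ be a quasi-inverse of $F$. By (i), it has a continuous boundary map $\widehat G$. Since $d(G(F(z)),z)$ is bounded, Lemma \ref{small} shows that $\|G(F(z))-z\|\to0$ as $z\to p\in\partial\Om$. Therefore $\widehat G(\widehat F(p))=p$. By symmetry, $\widehat F\circ\widehat G$ is the identity of $\partial\Om'$.

(iii) Let $x,y\in\Om$, let $s:=\|x-y\|>0$ be small, and let $N$ be as in (a).

\emph{Case I.} $\delta(x)\ge s^{1/(2N)}$. Then $[x,y]\subset B(x,\delta(x)/2)$, so $d(x,y)\lesssim s\delta(x)^{-N}\le s^{1/2}$. By (a) in $\Om'$,
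$$\|F(x)-F(y)\|\lesssim d'(F(x),F(y))\le\lambda d(x,y)\lesssim s^{1/2}.$$
Since $h(t)\lesssim t$, we have $s^{1/2}\le\omega_{h,a}(s)$ if $a$ is small.

\emph{Case II.} $\delta(x)<s^{1/(2N)}$. Then \eqref{modulus} applies with $r=2s^{1/(2N)}$. The doubling property gives $h(\log(1/r))\gtrsim h(\log(1/s))$, so the required bound holds after decreasing $a$.

Thus $F$ has the stated modulus of continuity on $\Om$ and extends to $\overline\Om$. If $F$ is onto, then $F^{-1}$ extends continuously as well, and the two extensions are mutually inverse.
\end{proof}

\section{H\"older extension and finite type}

The gauge $h(t)=t$ is admissible as soon as $1+d(o,z)\gtrsim L(z)$. Applying Theorem \ref{main} to a quasi-isometry and to its quasi-inverse, we get:

\begin{cor}\label{holder}
A quasi-isometry for the K\"ahler--Einstein distances of two finite type domains induces a bi-H\"older homeomorphism of their boundaries. If it is onto and $\mu=0$, it extends to a bi-H\"older homeomorphism of the closures. The same holds for the Kobayashi and Bergman distances, provided that $1+d(o,z)\gtrsim L(z)$ in both domains.
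\end{cor}

For the K\"ahler--Einstein distance, this removes the HHR hypothesis from Theorem \ref{sarkar} with no loss in the conclusion.

\begin{rem}
The proviso holds whenever there is a holomorphic map $G$ from a neighbourhood of $\overline\Om$ to some $\C^k$ with $\|G\|<1$ on $\Om$ and $\|G\|=1$ on $\partial\Om$. Indeed, then $1-\|G(z)\|\lesssim\delta(z)$, so the Carath\'eodory distance from $o$ to $z$ is at least $\frac12L(z)-C$. Both the Kobayashi and the Bergman distance dominate it \cite{JP}. Thus all three kinds of quasi-isometries have bi-H\"older boundary maps on the domain
$$\{|w|^2+|z_1z_2(z_1-z_2)|^2+|z_1|^8+|z_2|^8<1\}$$
of \cite{E1}, whose Kobayashi distance is not Gromov hyperbolic.
\end{rem}

The H\"older estimate cannot hold beyond finite type.

\begin{thm}\label{converse}
A smooth bounded pseudoconvex domain $\Om$ is of finite type if and only if for every quasi-isometry $F:\Om\to\Om$ of the K\"ahler--Einstein distance there are $a,C>0$ such that
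\begin{equation}\label{hold}
\|F(x)-F(y)\|\le C\max\{\|x-y\|,\delta(x),\delta(y)\}^a,\qquad x,y\in\Om.
\end{equation}
\end{thm}

\begin{proof}
Finite type implies \eqref{hold} by Theorem \ref{main}(i). Conversely, let $p\in\partial\Om$ have infinite type, let $\nu$ be the inner unit normal at $p$, and let $\rho$ be a defining function. Fix $M\in\mathbb N$. There is a holomorphic germ $\gamma$ such that $\gamma-p$ vanishes at $0$ to some finite order $k\ge1$ and $|\rho(\gamma(\zeta))|\lesssim|\zeta|^{kM}$. Here the constants may depend on $M$.

For a small $c>0$ and all small $t>0$, the disc $f(\zeta):=\gamma(ct^{1/(kM)}\zeta)+t\nu$ maps $\D$ into $\Om$ and satisfies $\delta\circ f\sim t$. Moreover, $\|f(\zeta)-f(0)\|\gtrsim t^{1/M}$ for $|\zeta|=1/2$. By Lemma \ref{radii}, a curve in $f(\D)$ of length $\lesssim\log(1/t)$ joins $f(0)$ to such a point $f(\zeta)$. Cutting it into $\lesssim\log(1/t)$ arcs of length at most $1$, we find two points $x_M,y_M$ on it with
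$$d(x_M,y_M)\le1,\qquad\|x_M-y_M\|\gtrsim t^{1/M}/\log(1/t).$$
Choosing $t=t(M)$ small enough, we arrange that $\|x_M-y_M\|\ge\delta(x_M)^{2/M}$ and that $\delta(x_M)$ decreases strictly to $0$.

Set $F(x_M):=y_M$ for all $M$, and $F(z):=z$ elsewhere. This map moves each point by at most $1$, so it is a quasi-isometry. If \eqref{hold} held, then taking $x=x_M$ and letting $y\to x_M$, $y\ne x_M$, would give $\delta(x_M)^{2/M}\le C\delta(x_M)^a$. This fails for large $M$.
\end{proof}

We close by recording what is not proved here. For the Kobayashi and Bergman distances of a general finite type domain, Theorem \ref{main} gives the moduli of continuity
$$\exp\bigl(-a(\log\log(1/r))^{3/2}\bigr)\qquad\text{and}\qquad r^{a/\log\log(1/r)}$$
respectively, and not a H\"older exponent. By Corollary \ref{holder}, the only missing ingredient is a logarithmic lower bound for the distance. Also, we do not claim that $\widehat F$ is injective when $F$ is merely a quasi-isometric embedding.

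\end{document}
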